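# A short proof of transpose symmetry of injectivity over commutative semirings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gu, Qi and Cheng proved that a square matrix over a commutative semiring, with or without an identity, is injective if and only if its transpose is. Their proof runs two downward inductions through minors of all sizes. We give a self-contained one-page proof with no proper minors, no Laplace expansion and neither induction. If $A^T$ is injective, then the coefficients of a multilinear form are determined by its values on the columns of $A$. The theorem follows by comparing coefficients twice.

## 1. Introduction

A *commutative semiring* is a commutative monoid $(R,+,0)$ with an associative and commutative multiplication that distributes over addition and for which $0$ is absorbing. We assume neither a multiplicative identity nor any cancellation law. A matrix $A\in M_n(R)$ is *injective* if the map $x\mapsto Ax$ on $R^n$ is injective.

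**Theorem** (Gu–Qi–Cheng [3, Theorem 1]). *Let $R$ be a commutative semiring, let $n\ge1$, and let $A\in M_n(R)$. Then $A$ is injective if and only if $A^T$ is injective.*

**Previous results.** For commutative rings with identity, the theorem follows from McCoy's criterion that a square matrix is injective exactly when its determinant is not a zero divisor [4]. For commutative semirings with identity, Reutenauer and Straubing [5] proved the related fact that $AB=I$ implies $BA=I$. Xu [6] posed the question for general commutative semirings. As reported in [3], that question records positive answers for $n=2$, for additively cancellative semirings, and for finite unital semirings.

The proof in [3] is the only earlier proof of the general case that I know. It assumes that $A^T$ is injective and that $Ax=Ay$, and has two stages.

1. It shows that $a_{pq}x_q=a_{pq}y_q$ for all $p,q$ [3, Lemma 3]. For this it constructs matrices $B$ with $A^TB=B^TA$, and then runs a downward induction on a family of identities indexed by tuples of rows and columns.
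2. It deduces that $x_q=y_q$ by a second downward induction on "balanced" minors [3, Lemma 5].

Both inductions rest on Laplace expansions with position-dependent parity shifts.

**What is new.** The contribution of this note is a simpler proof of the full theorem. We keep the two stages, but show that each is a single comparison of the coefficients of two multilinear forms. This removes both inductions, the matrices $B$, all proper minors, and the Laplace expansions with their parity bookkeeping. The whole proof is in Section 2, and it uses no cited result.

**Credit for the ingredients.** Splitting the determinant into even and odd halves is standard [2, 5]. Two further ideas come from [3]: giving one summand of $Ax$ the opposite parity from the others, and weighting the two halves by $x_q$ and $y_q$. The lemma below is the elementary fact that Kronecker powers of an injective matrix are injective. Over rings, that fact is a familiar way to show that exterior powers preserve injections between free modules; see, for example, [1].

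## 2. The proof

Let $A=(a_{ij})$ have columns $A_1,\dots,A_n$. When a vector already carries a subscript, as in $w_t$, we write $w_t(i)$ for its $i$th coordinate. A *form* in $k\ge1$ vectors $w_1,\dots,w_k\in R^n$ is an expression
$$
F(w_1,\dots,w_k)=\sum_{i_1,\dots,i_k=1}^n c(i_1,\dots,i_k)\,w_1(i_1)\cdots w_k(i_k)
$$
with *coefficients* $c(i_1,\dots,i_k)\in R$.

**Lemma.** *Suppose $A^T$ is injective. If two forms agree on every $k$-tuple of columns of $A$, repetitions allowed, then they have the same coefficients.*

*Proof.* Let $T_t$ act on coefficient arrays by applying $A^T$ in the $t$th index, with the other indices held fixed:
$$
(T_tc)(\dots,j,\dots)=\sum_i a_{ij}\,c(\dots,i,\dots).
$$
Each $T_t$ is injective because $A^T$ is. Hence $T_1\cdots T_k$ is injective. This composite sends the coefficient array of $F$ to its array of values $F(A_{j_1},\dots,A_{j_k})$. ∎

Define the two halves of the determinant by summing over even and odd $\pi\in S_n$:
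$$
D_+(w_1,\dots,w_n)=\sum_{\pi\text{ even}}\ \prod_{t=1}^n w_t(\pi(t)),
\qquad
D_-(w_1,\dots,w_n)=\sum_{\pi\text{ odd}}\ \prod_{t=1}^n w_t(\pi(t)).
$$
Both are linear in each argument, and
$$
D_+=D_-\quad\text{whenever two arguments are equal.}\tag{$*$}
$$
Indeed, if $w_s=w_t$ with $s\neq t$, then $\pi\mapsto\pi\circ(s\ t)$ matches each even term with an equal odd term.

*Proof of the theorem.* The case $n=1$ is trivial, so let $n\ge2$. By symmetry, it suffices to assume that $A^T$ is injective and prove that $A$ is. Suppose $Ax=Ay$, and fix an index $q$.

**Step 1: $x_qA_q=y_qA_q$.** For $z\in R^n$, write $Az=u_z+v_z$, where $u_z=z_qA_q$ and $v_z=\sum_{j\ne q}z_jA_j$. Consider the following form in $w=(w_2,\dots,w_n)$:
$$
F_z(w)=D_+(u_z,w)+D_-(v_z,w).
$$
Evaluate it at a tuple of columns $w=(A_{j_2},\dots,A_{j_n})$.

- If the list $q,j_2,\dots,j_n$ has a repetition, then $(*)$ and linearity give $D_+(u_z,w)=D_-(u_z,w)$. So $F_z(w)=D_-(Az,w)$.
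- Otherwise every $j\ne q$ occurs among $j_2,\dots,j_n$, and $(*)$ and linearity give $D_-(v_z,w)=D_+(v_z,w)$. So $F_z(w)=D_+(Az,w)$.

In both cases $F_x(w)=F_y(w)$, since $Ax=Ay$. By the lemma, $F_x$ and $F_y$ have the same coefficients.

A permutation $\pi$ is determined by $(\pi(2),\dots,\pi(n))$, and for even $\pi$ the coefficient of $F_z$ at this tuple is $u_z(\pi(1))$. Thus $u_x(\pi(1))=u_y(\pi(1))$ for every even $\pi$. Interchanging $D_+$ and $D_-$ in the argument gives the same equality for every odd $\pi$. Hence $u_x=u_y$.

**Step 2: $x_q=y_q$.** Consider the following forms in $w=(w_1,\dots,w_n)$:
$$
G(w)=x_qD_+(w)+y_qD_-(w),\qquad H(w)=y_qD_+(w)+x_qD_-(w).
$$
Evaluate them at a tuple of columns $w=(A_{j_1},\dots,A_{j_n})$.

- If the list $j_1,\dots,j_n$ has a repetition, then $G(w)=H(w)$ by $(*)$.
- Otherwise $A_q$ is one of the arguments. Moving the scalar into that argument and using Step 1 gives $x_qD_\pm(w)=y_qD_\pm(w)$. So again $G(w)=H(w)$.

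By the lemma, $G$ and $H$ have the same coefficients. Their coefficients at $(1,2,\dots,n)$ are $x_q$ and $y_q$, so $x_q=y_q$. Since $q$ was arbitrary, $x=y$. ∎

## 3. Remarks

These remarks are not needed for the proof.

**No identity is used.** The functions $D_\pm$ are sums of nonempty products, so they are defined without an identity. The lemma is applied only to $F_x,F_y,G,H$, whose coefficients lie in $R$, and never to $D_\pm$ themselves. Nothing is subtracted or cancelled.

**The case $n=2$.** Take $A=\begin{pmatrix}a&b\\c&d\end{pmatrix}$ and $q=1$. Step 1 consists of the identities
$$
A^T\begin{pmatrix}dz_2\\ az_1\end{pmatrix}=\begin{pmatrix}a\,(Az)_2\\ d\,(Az)_1\end{pmatrix},
\qquad
A^T\begin{pmatrix}cz_1\\ bz_2\end{pmatrix}=\begin{pmatrix}c\,(Az)_1\\ b\,(Az)_2\end{pmatrix}.
$$
They show that $Az$ determines $az_1$ and $cz_1$. Step 2 observes that
$$
A^T\begin{pmatrix}0&r\\ s&0\end{pmatrix}A=
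\begin{pmatrix}ac(r+s)&adr+bcs\\ bcr+ads&bd(r+s)\end{pmatrix}
$$
is unchanged by interchanging $r$ and $s$ when $ar=as$ and $cr=cs$. Injectivity of $A^T$, applied to columns and then to rows, forces $r=s$.

**Why the minors disappear.** If only some of the operators $T_t$ are applied to the coefficient array of $F_z$ or $G$, the resulting entries are combinations of halves of smaller minors of $A$. These are the expressions that [3] writes down and compares, one size at a time. A composite of injective maps is injective whatever the intermediate values are, so we never have to compute them.

**The zero is not needed either.** The theorem remains true if $(R,+)$ is merely a commutative semigroup. For $n\ge2$, every sum in Section 2 is nonempty. The element $0$ enters only as the coefficient of $F_z$, $G$ and $H$ at index tuples with a repetition. Give all those tuples one fixed coefficient from $R$ instead. In each comparison this adds the same terms to both forms. They therefore still agree on tuples of columns, and the lemma gives the same conclusions.
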